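# Incoherent diffractive jets off nuclei: JIMWLK evolution at small $|t|$ and the complete tail at large $|t|$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the incoherent diffractive quark and gluon distributions that govern the production of 2+1 jets in photon-nucleus collisions. At small momentum transfer we go beyond the Gaussian approximation and obtain their logarithmic term from the JIMWLK equation, at order $1/N_c^2$ and with a bound on the remainder. The logarithm is inherited from the initial condition, and its coefficient is fixed by two solutions of the linearized Balitsky-Kovchegov equation. In the integrated distributions this coefficient grows like $Q_s^2(Y)/Q_0^2$, the squared ratio of the evolved and initial saturation scales, in violation of geometric scaling. At large momentum transfer we obtain the complete $1/t^2$ tail in the McLerran-Venugopalan model, for any momentum fraction $x$, any $N_c$ and to all orders in multiple scattering. Its double and single logarithms are given in closed form. The limits $x\to0$ and $|t|\to\infty$ do not commute. For gluons they differ by a factor of two, while for quarks there is a regime in which the distribution falls only like $1/|t|$.

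## I. Introduction

At high energy a large nucleus is described by the Color Glass Condensate, an ensemble of strong color fields characterized by the saturation momentum $Q_s$ [1]. Coherent diffraction measures the average of the elastic amplitude over this ensemble, while incoherent diffraction measures its variance [2]. Color fluctuations contribute to the variance at order $1/N_c^2$ [3–5].

Hard diffractive dijets are produced at leading power together with a third, semi-hard, jet [6]. Rodriguez-Aguilar, Triantafyllopoulos and Wei [7] showed that the incoherent cross section for this process factorizes in terms of diffractive transverse momentum distributions (DTMDs) and parton distribution functions (DPDFs). They found that the DPDFs saturate logarithmically for $|t|\ll Q_s^2$ and fall like $1/t^2$ for $|t|\gg Q_s^2$. Their analytic calculation covers the gluon at the end-points $x=0$ and $x=1$, at large $N_c$ and to leading logarithmic accuracy, in the McLerran-Venugopalan (MV) model [8]. Energy evolution was represented by changing the value of $Q_s$.

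Lappi and Triantafyllopoulos [9] have since shown that JIMWLK evolution does not preserve the Gaussian form of the relevant correlator. They considered one evolution step in the dilute limit and numerical solutions for quark dipoles, and found cross sections above the Gaussian ones. The adjoint correlator needed for the gluon distribution was left open.

Here we determine the small-$|t|$ logarithm after JIMWLK evolution for both quarks and gluons, Eqs. (4.4) and (4.7). We also obtain the full large-$|t|$ tail of the MV model, Eq. (5.10).

Some of our ingredients have precedents. Connected two-dipole correlations in the Balitsky hierarchy were considered in [10]. Ensembles of initial conditions for the Balitsky-Kovchegov (BK) equation [11] were evolved numerically in [12], with a fluctuating $Q_s$, and in [13], with a fluctuating anisotropy. The anisotropy of individual MV and JIMWLK configurations was studied in [14]. What we add is that these two kinds of fluctuations, with a calculated variance, account for the entire logarithm, because the fluctuations generated during the evolution obey a bound that excludes one.

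In Sect. II we define the distributions. In Sect. III we write the evolution equation and derive the bound. In Sects. IV and V we treat small and large momentum transfers, and in Sect. VI we conclude. Appendix A contains the estimates for the initial condition and Appendix B the integrals for the tail.

## II. Incoherent distributions in the dipole frame

Let $S_{\boldsymbol R}(\boldsymbol b)={\rm tr}[V_{\boldsymbol b+\boldsymbol R}V^\dagger_{\boldsymbol b}]/N_c$ be the $S$-matrix of a quark dipole, and let $\mathcal S(R)=1-\mathcal T(R)$ be its average in a homogeneous nucleus of area $S_\perp$. For a parton $p=q,g$ we use the dipole in the corresponding representation, and we omit the label $q$ when no confusion can arise. With $\boldsymbol B=\boldsymbol b-\bar{\boldsymbol b}$ and $|t|=\Delta^2$, we define

$$
\mathcal W_p=\big\langle S_{p,\boldsymbol R}(\boldsymbol b)\,S^*_{p,\bar{\boldsymbol R}}(\bar{\boldsymbol b})\big\rangle-\mathcal S_p(R)\mathcal S_p(\bar R),\qquad 
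\widetilde{\mathcal W}_p=\int d^2\boldsymbol B\,e^{-i\boldsymbol\Delta\cdot\boldsymbol B}\,\mathcal W_p . \tag{2.1}
$$

For a hard jet momentum $P_\perp\gg k,\Delta,Q_s$, the 2+1 jets cross sections are known hard factors times the DTMDs [7]

$$
\frac{dxf_p}{d^2\boldsymbol k\,d^2\boldsymbol\Delta}=\frac{S_\perp d_p}{8\pi^4}\frac{\mathcal F_p}{\bar x}, \tag{2.2}
$$

$$
\mathcal F_p=\int\frac{d^2\boldsymbol R}{2\pi}\frac{d^2\bar{\boldsymbol R}}{2\pi}\,e^{-i\boldsymbol k\cdot(\boldsymbol R-\bar{\boldsymbol R})}\cos(\nu\phi_{R\bar R})\,\mathcal M^4K_\nu(\mathcal MR)K_\nu(\mathcal M\bar R)\,\frac{\widetilde{\mathcal W}_p}{(2\pi)^2}. \tag{2.3}
$$

Here $\bar x=1-x$, $\mathcal M^2=xk^2/\bar x$, and $\phi_{R\bar R}$ is the angle between the two dipoles. For quarks $\nu=1$ and $d_q=N_c$, and for gluons $\nu=2$ and $d_g=N_c^2-1$. The DPDFs are the integrals of Eq. (2.2) over $\boldsymbol k$.

We measure the gap rapidity $Y$ from the point at which the MV model holds. There $\mathcal S_p=e^{-\kappa_p\Gamma}$, with $\kappa_q=C_F/N_c$, $\kappa_g=1$ and

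$$
\Gamma(r)=\int d^2\boldsymbol\ell\,\varphi(\ell)\big(1-e^{i\boldsymbol\ell\cdot\boldsymbol r}\big)=\frac{Q_A^2}{m^2}\big[1-mrK_1(mr)\big],\qquad \varphi(\ell)=\frac{Q_A^2}{\pi(\ell^2+m^2)^2}. \tag{2.4}
$$

For $mr\ll1$ this is the form used in [7], with $\Lambda^2=m^2e^{2\gamma_E-1}$. We define the initial saturation scale $Q_0\gg m$ and two logarithms by

$$
Q_0^2=Q_A^2L_0,\qquad L_0=\ln\frac{Q_0^2}{m^2},\qquad L=\ln\Big(1+\frac{\Delta^2}{m^2}\Big). \tag{2.5}
$$

The exchange of one gluon between the two dipoles is described by

$$
\begin{aligned}
h&=\Gamma(\boldsymbol B+\boldsymbol R)+\Gamma(\boldsymbol B-\bar{\boldsymbol R})-\Gamma(\boldsymbol B)-\Gamma(\boldsymbol B+\boldsymbol R-\bar{\boldsymbol R})\\
&=\int d^2\boldsymbol\ell\,\varphi(\ell)\,e^{i\boldsymbol\ell\cdot\boldsymbol B}\big(e^{i\boldsymbol\ell\cdot\boldsymbol R}-1\big)\big(e^{-i\boldsymbol\ell\cdot\bar{\boldsymbol R}}-1\big).
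\end{aligned} \tag{2.6}
$$

Throughout, $C$ and $c$ are positive numbers that may change from line to line. They do not depend on the dipole sizes, $\Delta$, $m/Q_0$ or $Y$.

## III. Evolution of the connected correlator

### A. A linear equation with a source

We use the leading order JIMWLK equation with fixed coupling $\bar\alpha=\alpha_sN_c/\pi$. The equation for $\langle S_{\boldsymbol R}S^*_{\bar{\boldsymbol R}}\rangle$, given in Eq. (2.12) of [9], has two parts. In the first, either dipole splits as in the BK equation while the other is a spectator. The second contains two quadrupoles and two sextupoles, which combine into

$$
\frac{\bar\alpha}{2\pi N_c^3}\int d^2\boldsymbol z\;\mathcal J^i_{\boldsymbol R}(\boldsymbol b-\boldsymbol z)\,\mathcal J^i_{\bar{\boldsymbol R}}(\bar{\boldsymbol b}-\boldsymbol z)\,\big\langle{\rm tr}\,X_{\boldsymbol R}(\boldsymbol b,\boldsymbol z)X^\dagger_{\bar{\boldsymbol R}}(\bar{\boldsymbol b},\boldsymbol z)\big\rangle, \tag{3.1}
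$$

where

$$
\mathcal J^i_{\boldsymbol R}(\boldsymbol b)=\frac{(\boldsymbol b+\boldsymbol R)^i}{(\boldsymbol b+\boldsymbol R)^2}-\frac{b^i}{b^2},\qquad X_{\boldsymbol R}=V_{\boldsymbol b+\boldsymbol R}V^\dagger_{\boldsymbol b}-V_{\boldsymbol z}\,V^\dagger_{\boldsymbol b}V_{\boldsymbol b+\boldsymbol R}\,V^\dagger_{\boldsymbol z}. \tag{3.2}
$$

We expand the three-dipole averages of the first part in cumulants. By large-$N_c$ counting the third cumulant is $O(1/N_c^4)$. At order $1/N_c^2$ we therefore have

$$
\partial_Y\widetilde{\mathcal W}=\big(\mathbb D_{\boldsymbol\Delta}\otimes1+1\otimes\mathbb D^*_{\boldsymbol\Delta}\big)\widetilde{\mathcal W}+\Sigma_Y . \tag{3.3}
$$

The source $\Sigma_Y$ is the Fourier transform of Eq. (3.1). The operator $\mathbb D_{\boldsymbol\Delta}$ is the BK kernel linearized around the BK solution $\mathcal S_Y$,

$$
(\mathbb D_{\boldsymbol\Delta}g)(\boldsymbol R)=\frac{\bar\alpha}{2\pi}\int \frac{d^2\boldsymbol R_1\,R^2}{R_1^2R_2^2}\Big[\mathcal S_Y(R_2)g(\boldsymbol R_1)+e^{i\boldsymbol\Delta\cdot\boldsymbol R_1}\mathcal S_Y(R_1)g(\boldsymbol R_2)-g(\boldsymbol R)\Big], \tag{3.4}
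$$

with $\boldsymbol R_2=\boldsymbol R-\boldsymbol R_1$. If $G_{\boldsymbol\Delta}(Y,y)$ is the propagator of $\partial_Yg=\mathbb D_{\boldsymbol\Delta}g$, the solution is

$$
\widetilde{\mathcal W}_Y=\big[G_{\boldsymbol\Delta}\otimes G^*_{\boldsymbol\Delta}\big](Y,0)\,\widetilde{\mathcal W}_0+\int_0^Ydy\,\big[G_{\boldsymbol\Delta}\otimes G^*_{\boldsymbol\Delta}\big](Y,y)\,\Sigma_y . \tag{3.5}
$$

We call the last term $\widetilde{\mathcal W}^{\rm rad}$. It contains unknown multipoles, but it can be bounded without any approximation for them.

### B. A bound on the propagator

Regulate Eq. (3.4) with a lower cutoff on $R_1$ and $R_2$. The last term is then a finite loss rate, and $G_{\boldsymbol\Delta}$ can be expanded in powers of the two gain terms. For $\boldsymbol\Delta=0$ all terms of this expansion are positive. Since $0\le\mathcal S_Y\le1$, for any $\boldsymbol\Delta$ each term is bounded in modulus by its counterpart in the forward BFKL equation. Removing the cutoff, we find for $0<\gamma<1$

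$$
|g|\le R^{2\gamma}\quad\Longrightarrow\quad|G_{\boldsymbol\Delta}(Y,y)g|\le e^{\omega(\gamma)(Y-y)}R^{2\gamma}, \tag{3.6}
$$

where $\omega(\gamma)=\bar\alpha[2\psi(1)-\psi(\gamma)-\psi(1-\gamma)]$.

Let $\gamma_c\simeq0.63$ minimize $\omega(\gamma)/\gamma$, and let $\lambda\simeq4.88\,\bar\alpha$ be the minimum. We define

$$
\hat Q^2(Y)=Q_0^2e^{\lambda Y},\qquad u_Y(R)=\big[R^2\hat Q^2(Y)\big]^{\gamma_c}. \tag{3.7}
$$

By Eq. (3.6), a function bounded by $u_y$ evolves into one bounded by $u_Y$. The same comparison applies to the BK equation, whose gain term is $\mathcal T(R_1)+\mathcal S(R_1)\mathcal T(R_2)$. Since $\mathcal T_0\le Cu_0$, it gives $\mathcal T_Y\le Cu_Y$.

### C. A bound on the source

Translation invariance allows us to set $\boldsymbol z=0$ and integrate over $\boldsymbol b$ and $\bar{\boldsymbol b}$ instead. The source becomes a scalar product,

$$
\Sigma_Y=\frac{\bar\alpha}{2\pi N_c^3}\big\langle{\rm tr}\,Z^i_{\boldsymbol R}Z^{i\dagger}_{\bar{\boldsymbol R}}\big\rangle,\qquad Z^i_{\boldsymbol R}=\int d^2\boldsymbol b\,e^{-i\boldsymbol\Delta\cdot\boldsymbol b}\mathcal J^i_{\boldsymbol R}(\boldsymbol b)\big[U(\boldsymbol b)-V_{\boldsymbol 0}U'(\boldsymbol b)V_{\boldsymbol 0}^\dagger\big], \tag{3.8}
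$$

with $U=V_{\boldsymbol b+\boldsymbol R}V_{\boldsymbol b}^\dagger-\mathcal S_Y(R)$ and $U'=V_{\boldsymbol b}^\dagger V_{\boldsymbol b+\boldsymbol R}-\mathcal S_Y(R)$. The two subtractions cancel in $Z$.

We use the norm $\|A\|^2=\langle{\rm tr}AA^\dagger\rangle/N_c$. Unitarity of the Wilson lines gives $\|U\|^2=1-\mathcal S_Y^2(R)$. The covariance $\langle{\rm tr}\,U(\boldsymbol b)U^\dagger(\bar{\boldsymbol b})\rangle/N_c$ is positive definite and translation invariant. It is therefore the Fourier transform of a positive measure $d\mu(\boldsymbol q)$ with total weight $1-\mathcal S_Y^2(R)$.

The Fourier transform of the current is bounded,

$$
\big|\widetilde{\boldsymbol{\mathcal J}}_{\boldsymbol R}(\boldsymbol q)\big|=\frac{2\pi}{q}\big|e^{i\boldsymbol q\cdot\boldsymbol R}-1\big|\le2\pi R . \tag{3.9}
$$

Hence the first term of $Z$ has squared norm

$$
\int d\mu(\boldsymbol q)\,\big|\widetilde{\boldsymbol{\mathcal J}}_{\boldsymbol R}(\boldsymbol\Delta-\boldsymbol q)\big|^2\le(2\pi R)^2\big[1-\mathcal S_Y^2(R)\big].
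$$

The second term obeys the same bound, because $V_{\boldsymbol 0}$ does not depend on $\boldsymbol b$ and drops out of the norm. The triangle and Cauchy-Schwarz inequalities now give

$$
|\Sigma_Y|\le\frac{8\pi\bar\alpha}{N_c^2}\,R\bar R\,\sqrt{\big[1-\mathcal S_Y^2(R)\big]\big[1-\mathcal S_Y^2(\bar R)\big]} . \tag{3.10}
$$

This holds for every $\boldsymbol\Delta$ and makes no use of Gaussianity.

Set $\delta=2\gamma_c-1$, so that $0<\delta<\gamma_c$. From $1-\mathcal S_y^2\le\min(1,Cu_y)$ we get $\sqrt{1-\mathcal S_y^2}\le C[R\hat Q(y)]^\delta$. Thus $|\Sigma_y|\le C\bar\alpha\,u_y(R)u_y(\bar R)/[N_c^2\hat Q^2(y)]$, and Eq. (3.6) yields

$$
\big|\widetilde{\mathcal W}^{\rm rad}\big|\le\frac{C\,u_Y(R)u_Y(\bar R)}{N_c^2}\int_0^Y\frac{\bar\alpha\,dy}{\hat Q^2(y)}\le\frac{C\,u_Y(R)u_Y(\bar R)}{N_c^2Q_0^2}. \tag{3.11}
$$

The right-hand side is independent of $\Delta$ and $m$. The fluctuations created by the evolution therefore contain no infrared logarithm.

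## IV. Small momentum transfer

### A. The correlator

We now take $\Delta\le Q_0/2$. In Appendix A we show that the initial condition is

$$
\widetilde{\mathcal W}_0=\frac{8\pi\mathcal L}{N_c^2Q_0^2}\,\chi(R)\chi(\bar R)\big[1+\cos2\phi_{R\bar R}\big]+O\!\left(\frac{u_0(R)u_0(\bar R)}{N_c^2Q_0^2}\right), \tag{4.1}
$$

where

$$
\chi=\frac R2\,\partial_R\mathcal T_0,\qquad \mathcal L=\frac{L_0^2-L^2}{2L_0}\le\min\Big(\frac{L_0}{2},\,\ln\frac{Q_0^2}{\Delta^2}\Big). \tag{4.2}
$$

This is the logarithm found in [7]. By Eq. (3.6), the error term evolves into one that obeys the bound (3.11).

The main term is a sum of three products $g(\boldsymbol R)g(\bar{\boldsymbol R})$, with $g=\chi$, $\chi\cos2\phi_R$ and $\chi\sin2\phi_R$. Each satisfies $|g|\le C\min(Q_0R,u_0)$. On these functions we may set $\boldsymbol\Delta=0$ in the propagator. To see this, write

$$
G_{\boldsymbol\Delta}-G_0=\int_0^Y dy\,G_{\boldsymbol\Delta}(Y,y)(\mathbb D_{\boldsymbol\Delta}-\mathbb D_0)G_0(y,0)
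$$

and use $|e^{i\boldsymbol\Delta\cdot\boldsymbol R_1}-1|\le2(\Delta R_1)^\delta$. The integral $\int d^2\boldsymbol R_1\,R^2R_1^{\delta-2}R_2^{-1}$ converges and is proportional to $R^{2\gamma_c}$. Since $\omega(1/2)<\omega(\gamma_c)$,

$$
|(G_{\boldsymbol\Delta}-G_0)g|\le C\Delta^\delta Q_0R^{2\gamma_c}\!\int_0^Y\!\bar\alpha\,dy\;e^{\omega(1/2)y+\omega(\gamma_c)(Y-y)}\le C\Big(\frac{\Delta}{Q_0}\Big)^{\delta}u_Y(R). \tag{4.3}
$$

The product $\mathcal L\,(\Delta/Q_0)^\delta$ is bounded, so this difference also belongs to the remainder.

The fixed coupling BK equation is invariant under dilatations, so $\mathcal T_Y(e^sR)$ is a solution for every $s$. Differentiating at $s=0$ gives $G_0\chi=\frac12R\,\partial_R\mathcal T_Y$. For the other two functions, rotation and reflection symmetry give $G_0[\chi e^{2i\phi_R}]=\chi_2(R,Y)\,e^{2i\phi_R}$, which defines a real function $\chi_2$.

For gluons we use the identity $S_g=(N_c^2|S|^2-1)/(N_c^2-1)$. To our order it implies the following relation between the Fourier transformed fluctuations:

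$$
\delta S_{g,\boldsymbol R}=\mathcal S_Y(R)\big[\delta S_{\boldsymbol R}+e^{i\boldsymbol\Delta\cdot\boldsymbol R}\,\delta S_{-\boldsymbol R}\big].
$$

The phase can be dropped with an error of the size (4.3), and the three functions $g$ are even. Each mode is thus multiplied by $2\mathcal S_Y$.

Collecting these results, we obtain for both partons and all $Y\ge0$

$$
\boxed{\;\widetilde{\mathcal W}_p=\frac{8\pi\mathcal L}{N_c^2Q_0^2}\Big[\chi^p_0(R)\chi^p_0(\bar R)+\chi^p_2(R)\chi^p_2(\bar R)\cos2\phi_{R\bar R}\Big]+O\!\left(\frac{u_Y(R)u_Y(\bar R)}{N_c^2Q_0^2}\right)\;} \tag{4.4}
$$

with

$$
\chi_0^p=\frac R2\,\partial_R\mathcal T_{p,Y},\qquad\chi_2^q=\chi_2,\qquad \chi_2^g=2\mathcal S_Y\chi_2,\qquad|\chi_2^p|\le\chi_0^p . \tag{4.5}
$$

The inequality follows from the positivity of $G_0$.

The isotropic term is the effect of a local fluctuation of $\ln Q_0^2$ with power spectrum $8\pi\mathcal L/N_c^2Q_0^2$. A region that starts with a larger saturation scale keeps its relative advantage during the evolution. This is why the prefactor and the logarithm contain $Q_0$ and not $Q_s(Y)$.

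### B. The incoherent DTMDs

Define

$$
\mathcal A_n[g]=\mathcal M^2\int_0^\infty dR\,R\,J_n(kR)K_\nu(\mathcal MR)\,g(R). \tag{4.6}
$$

The coherent DTMD [6] is Eq. (2.2) with $\mathcal F_p\to\delta^{(2)}(\boldsymbol\Delta)\mathcal A_{\rm coh}^2$, where $\mathcal A_{\rm coh}=\mathcal A_\nu[\mathcal T_p]$. Changing the integration variable to $kR$ shows that $\mathcal A_\nu[\chi_0^p]=-\partial\mathcal A_{\rm coh}/\partial\ln k^2$ at fixed $x$. Inserting Eq. (4.4) in Eq. (2.3) and integrating over the angles, we find

$$
\mathcal F_p=\frac{2\mathcal L}{\pi N_c^2Q_0^2}\left\{\Big(\frac{\partial\mathcal A_{\rm coh}}{\partial\ln k^2}\Big)^2+\frac12\mathcal A^2_{\nu+2}[\chi_2^p]+\frac12\mathcal A^2_{\nu-2}[\chi_2^p]\right\}+O\!\left(\frac{(\hat Q^2/\mathcal M^2)^{2\gamma_c}}{N_c^2Q_0^2}\right). \tag{4.7}
$$

The isotropic part of the incoherent DTMD is thus fixed by the slope of the coherent one. The elliptic part requires one linear equation in one radial variable.

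At fixed $x$, $k/Q_0$ and $Y$, the relative error is $O(1/\mathcal L)$. At large $Y$ one has $Q_s^2\propto\hat Q^2(\bar\alpha Y)^{-3/2\gamma_c}$ [15]. For $k\sim\mathcal M\sim Q_s$ the relative error is then at most $O[(\bar\alpha Y)^3/\mathcal L]$, so it has no exponential growth with rapidity.

### C. The incoherent DPDFs

The logarithmic term of the DPDFs is

$$
\frac{dxf_p}{d^2\boldsymbol\Delta}\simeq\frac{S_\perp d_p}{8\pi^4N_c^2}\,\mathcal L\;\sigma_p(x,Y),\qquad\sigma_p=\frac{2}{\pi Q_0^2}\int\frac{d^2\boldsymbol k}{\bar x}\,\{\cdots\}, \tag{4.8}
$$

with the braces of Eq. (4.7). The integral converges at large $k$ because $2\gamma_c>1$. It converges at small $k$ because $\int\chi_0^p\,dR/R\le1/2$ makes each $\mathcal A_n$ bounded. Our bound on the remainder is integrable at large $k$ but not at $k=0$, so strictly it controls the DPDF with any fixed lower cut on the momentum of the third jet.

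For the gluon at $x=0$ we have $\mathcal M^2K_2(\mathcal MR)=2/R^2$. Parseval's identity for the Hankel transform then gives

$$
\sigma_g(0,Y)=\frac{16}{Q_0^2}\int_0^\infty\frac{dR}{R^3}\Big[(\chi_0^g)^2+(\chi_2^g)^2\Big]. \tag{4.9}
$$

At $Y=0$ and for $L_0\gg1$ this equals 2, in agreement with [7]. At any $Y$, Eq. (4.5) fixes it within a factor of two in terms of the BK solution alone:

$$
\sigma_{\rm iso}\le\sigma_g(0,Y)\le2\sigma_{\rm iso},\qquad\sigma_{\rm iso}=\frac{4}{Q_0^2}\int_0^\infty\frac{dR}{R}\,(\partial_R\mathcal T_g)^2 . \tag{4.10}
$$

Define $Q_s(Y)$ by $\mathcal T_g(2/Q_s)=1/2$. The Cauchy-Schwarz inequality gives $\mathcal T_g^2(r)\le\frac12r^2\int_0^r(dR/R)(\partial_R\mathcal T_g)^2$. Setting $r=2/Q_s$, we arrive at

$$
\sigma_g(0,Y)\ \ge\ \frac{Q_s^2(Y)}{2Q_0^2}. \tag{4.11}
$$

No scaling assumption has been used here. For general $x$, and for quarks, the isotropic part grows in the same way once $\mathcal A_{\rm coh}$ has become a function of $k/Q_s(Y)$.

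Replacing $Q_0$ by $Q_s(Y)$ in the MV result, as in the estimate of [7], gives instead a coefficient independent of energy. That prescription misses a power of $1/x_{\mathbb P}$. The discrepancy has the same sign as the one seen numerically in [9].

For $x\to1$ at fixed $\mathcal M$ one has $\mathcal A_n\propto\bar x^{|n|/2}$. The quark logarithm therefore vanishes at this end-point. The non-zero gluon value found in [7] comes entirely from the elliptic mode $\mathcal A_0[\chi_2^g]$. The numerical study in [13] indicates that evolution suppresses such a mode, but we have shown only the inequality in Eq. (4.5).

## V. Large momentum transfer

In this section we work in the MV model at arbitrary $N_c$, and let $\Delta\to\infty$ at fixed $x>0$, always with $\Delta\ll P_\perp$. We write

$$
\mathcal W_p=\frac{\kappa_p^2\,h^2}{2(N_c^2-1)}+\delta\mathcal W_p . \tag{5.1}
$$

The first term is the four-gluon exchange, and $\delta\mathcal W_p$ is of third and higher order in $\Gamma$.

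### A. Four-gluon exchange

Up to a constant phase, the Fourier transform of $\mathcal M^2K_\nu(\mathcal MR)e^{i\nu\phi_R}/2\pi$ is

$$
\Psi(\boldsymbol q)=\frac{\mathcal M^{2-\nu}(q_1+iq_2)^\nu}{q^2+\mathcal M^2}.
$$

Using Eq. (2.6), we obtain

$$
\int\frac{d^2\boldsymbol k}{\bar x}\,\mathcal F_p^{(4)}=\frac{\pi\kappa_p^2}{N_c^2-1}\int_{\ell<|\boldsymbol\Delta-\boldsymbol\ell|}d^2\boldsymbol\ell\;\varphi(\ell)\,\varphi(|\boldsymbol\Delta-\boldsymbol\ell|)\,I_p(\boldsymbol\ell,\boldsymbol\Delta), \tag{5.2}
$$

$$
I_p=\int\frac{d^2\boldsymbol k}{\pi\bar x}\,\big|\Psi(\boldsymbol k)-\Psi(\boldsymbol k-\boldsymbol\ell)-\Psi(\boldsymbol k-\boldsymbol\Delta+\boldsymbol\ell)+\Psi(\boldsymbol k-\boldsymbol\Delta)\big|^2 . \tag{5.3}
$$

In Appendix B we show that for $\ell\ll\Delta$, after averaging over the direction of $\boldsymbol\ell$,

$$
I_p=\ell^2\Big[a_p\ln\frac{\Delta^2}{\ell^2}+b_p\Big]
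$$

up to power corrections, with

$$
\begin{aligned}
a_g&=2\bar x(1+x^2), & b_g&=\tfrac{13}{3}-6x^2+\tfrac{16}{3}x^3-2(1-2x)\ln x,\\
a_q&=x(x^2+\bar x^2), & b_q&=\tfrac23-2x+6x^2-\tfrac{16}{3}x^3-2x\ln x .
\end{aligned} \tag{5.4}
$$

We split Eq. (5.2) at $\ell^2=\epsilon\Delta^2$, with $m^2/\Delta^2\ll\epsilon\ll1$. In units of $\kappa_p^2Q_A^4/[(N_c^2-1)\Delta^4]$, the inner part is

$$
\int_0^{\epsilon\Delta^2}\!\frac{s\,ds}{(s+m^2)^2}\Big[a_p\ln\frac{\Delta^2}{s}+b_p\Big]\simeq(a_pL+b_p)(L+\ln\epsilon-1)-\frac{a_p}{2}(L+\ln\epsilon)^2+\frac{\pi^2a_p}{6}. \tag{5.5}
$$

In the outer part we may set $m=0$, and it is then independent of $\Delta$. The sum is $\frac12a_pL^2+(b_p-a_p)L+c_p^{(4)}$, where, for a unit vector $\boldsymbol n$,

$$
c_p^{(4)}(x)=\frac{\pi^2a_p}{6}-b_p+\lim_{\epsilon\to0}\left[\int_{\epsilon<\ell^2<|\boldsymbol n-\boldsymbol\ell|^2}\frac{d^2\boldsymbol\ell}{\pi}\frac{I_p(\boldsymbol\ell,\boldsymbol n)}{\ell^4|\boldsymbol n-\boldsymbol\ell|^4}+b_p\ln\epsilon-\frac{a_p}{2}\ln^2\epsilon\right]. \tag{5.6}
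$$

### B. Multiple scattering

Label the Wilson lines at $\boldsymbol b+\boldsymbol R$, $\boldsymbol b$, $\bar{\boldsymbol b}+\bar{\boldsymbol R}$ and $\bar{\boldsymbol b}$ by $1,\dots,4$, and let $T_i$ be their color generators. The Gaussian average of the two dipoles is [3,16]

$$
\langle0|e^{-H}|0\rangle,\qquad H=-\frac1{N_c}\sum_{i<j}T_i\cdot T_j\,\Gamma_{ij},
$$

where $|0\rangle$ is the state in which the pairs $(12)$ and $(34)$ are singlets.

Thus $\delta\mathcal W_p$ is an entire function of the $\Gamma_{ij}$. As a function of $\boldsymbol B$ it is smooth except at $\boldsymbol B=0,\,-\boldsymbol R,\,\bar{\boldsymbol R},\,\bar{\boldsymbol R}-\boldsymbol R$, where one of the $\Gamma_{ij}$ has an $r^2\ln r$ singularity. At large $\Delta$, each such point contributes $-(2\pi)^2\varphi(\Delta)\,e^{-i\boldsymbol\Delta\cdot\boldsymbol B}\,\partial\,\delta\mathcal W_p/\partial\Gamma_{ij}$ to the Fourier transform.

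These four terms are absolutely integrable over the dipole sizes. After the $\boldsymbol k$ integration, the kernel in Eq. (2.3) is bounded by $R^{\nu-6}\bar R^{-\nu}$ for $\bar R<R$, times an $x$-dependent constant. The derivatives $\partial\,\delta\mathcal W_p/\partial\Gamma_{ij}$ are bounded, and they are $O(\Gamma^2)$ when both dipoles are small. They also vanish at least linearly when one dipole shrinks to a point, since a single gluon cannot leave it in a singlet state.

By the Riemann-Lebesgue lemma, the three terms with an oscillating phase drop out. The regions where two singular points lie within $1/\Delta$ of each other have vanishing weight. In particular, the region where all distances are of order $1/\Delta$ gives $Q_A^6/\Delta^6$ up to logarithms. Only the point $\boldsymbol B=0$ remains.

We therefore set $\boldsymbol B=0$ everywhere except in $\Gamma_{24}=\Gamma(B)$. Color conservation reduces $H$ to a function of the single operator $\eta=-T_2\cdot T_4/N_c=-T_1\cdot T_3/N_c$,

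$$
H=(\kappa_p-\eta)\big[\Gamma(R)+\Gamma(\bar R)\big]+\eta\big[\Gamma(\boldsymbol R-\bar{\boldsymbol R})+\Gamma(B)\big]. \tag{5.7}
$$

In the state $|0\rangle$, the pair $(24)$ is in the representation $\rho$ with probability $d_\rho/d_p^2$. In that representation $\eta_\rho=\kappa_p-C_\rho/2N_c$, with $C_\rho$ the quadratic Casimir. Writing $h_0=\Gamma(R)+\Gamma(\bar R)-\Gamma(\boldsymbol R-\bar{\boldsymbol R})$, we get

$$
\Omega_p(\boldsymbol R,\bar{\boldsymbol R})\equiv-\frac{\partial\mathcal W_p}{\partial\Gamma_{24}}\bigg|_{\boldsymbol B=0}=\mathcal S_p(R)\mathcal S_p(\bar R)\sum_\rho\frac{d_\rho}{d_p^2}\,\eta_\rho\,e^{\eta_\rho h_0}. \tag{5.8}
$$

The pairs $(\eta_\rho,d_\rho)$ with $\eta_\rho\neq0$ are

$$
q:\ \Big(\frac{C_F}{N_c},1\Big),\ \Big(\!-\frac1{2N_c^2},N_c^2-1\Big);\qquad g:\ (1,1),\ \Big(\frac12,2N_c^2-2\Big),\ \Big(\!\mp\frac1{N_c},\frac{N_c^2(N_c\mp1)(N_c\pm3)}{4}\Big).
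$$

In both cases $\eta$ has zero mean and variance $\kappa_p^2/(N_c^2-1)$, as Eq. (5.1) requires. In the units of Eq. (5.5), multiple scattering adds the $\Delta$-independent term

$$
c_p^{\rm ms}=\frac1{Q_A^2}\int\frac{d^2\boldsymbol k}{\pi\bar x}\frac{d^2\boldsymbol R}{2\pi}\frac{d^2\bar{\boldsymbol R}}{2\pi}\,e^{-i\boldsymbol k\cdot(\boldsymbol R-\bar{\boldsymbol R})}\cos(\nu\phi_{R\bar R})\,\mathcal M^4K_\nu(\mathcal MR)K_\nu(\mathcal M\bar R)\Big[\frac{N_c^2-1}{\kappa_p^2}\,\Omega_p-h_0\Big]. \tag{5.9}
$$

The complete tail is

$$
\boxed{\;\frac{dxf_p}{d^2\boldsymbol\Delta}=\frac{S_\perp}{8\pi^4}\,\frac{d_p\kappa_p^2}{N_c^2-1}\,\frac{Q_A^4}{t^2}\left[\frac{a_p}{2}L^2+(b_p-a_p)L+c_p^{(4)}+c_p^{\rm ms}+o(1)\right]\;} \tag{5.10}
$$

All the terms that grow with $L\simeq\ln(|t|/m^2)$ are given by Eq. (5.4), and saturation enters only through $c_p^{\rm ms}$. At $x=1$ we have $a_g=0$ and $b_g=11/3$, which reproduces the coefficient of $\ln|t|$ obtained in [7] by a different method.

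### C. The limit of small $x$

The singularity at $\boldsymbol B=\bar{\boldsymbol R}-\boldsymbol R$ describes a third jet that absorbs the momentum transfer, so that $\boldsymbol k\simeq\boldsymbol\Delta$. When $x\ll1$, the corresponding dipoles can be as large as $1/\mathcal M$, with $\mathcal M^2=x|t|\ll|t|$. The limit taken above is therefore not uniform in $x$.

By the symmetry between the two legs of the dipole, the coefficient of this singularity is again $\Omega_p$. Integrating over $|\boldsymbol k-\boldsymbol\Delta|\ll\Delta$ sets $\bar{\boldsymbol R}=\boldsymbol R$ and gives

$$
\int_{\boldsymbol k\simeq\boldsymbol\Delta}d^2\boldsymbol k\,\mathcal F_p\simeq\varphi(\Delta)\int_{R\gtrsim1/\Delta}d^2\boldsymbol R\;\mathcal M^4K_\nu^2(\mathcal MR)\,\Omega_p(\boldsymbol R,\boldsymbol R). \tag{5.11}
$$

For gluons $\Omega_g(\boldsymbol R,\boldsymbol R)\simeq2\Gamma(R)/(N_c^2-1)$ when $R\ll1/Q_0$. The integral is then logarithmic up to $R\sim1/\max(\mathcal M,Q_0)$. The region $k\ll\Delta$ gives the same integral with $\mathcal M\to0$. To double logarithmic accuracy, their sum is

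$$
\frac{dxf_g}{d^2\boldsymbol\Delta}\simeq\frac{S_\perp}{8\pi^4}\frac{Q_A^4}{t^2}\left[2L^2-L_0^2-\ln^2\frac{\max(Q_0^2,\,x|t|)}{m^2}\right]. \tag{5.12}
$$

For $x|t|\ll Q_0^2$ this is the small-$x$ formula of [7]. At any fixed small $x$, however, the coefficient of $L^2$ is eventually half as large. The expansion of Eq. (5.12) at fixed $x$ also reproduces the term $-2\ln x$ in $b_g$.

For quarks, Eq. (5.8) gives $\Omega_q(\boldsymbol R,\boldsymbol R)=(C_F/N_c^3)\,\mathcal T_g(R)$. When $x|t|\gg Q_0^2$, the integral $\int_0^\infty dz\,z^3K_1^2(z)=2/3$ confirms the value $b_q(0)=2/3$. In the opposite case we find, to logarithmic accuracy,

$$
\frac{dxf_q}{d^2\boldsymbol\Delta}\simeq\frac{S_\perp}{8\pi^4}\frac{C_F}{N_c^2}\,\frac{xQ_A^2}{|t|}\ln\frac{Q_0^2}{x|t|}\qquad\text{for}\quad Q_0^2\ll|t|\ll\frac{Q_0^2}{x}. \tag{5.13}
$$

In this window the quark distribution exceeds the estimate $xQ_s^4/t^2$ of [7] by a power of $|t|$.

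## VI. Conclusion and perspectives

We have extended the results of [7] in both limits of the momentum transfer. At small $|t|$, the logarithm of the incoherent distributions survives JIMWLK evolution and can be computed from the BK equation and its linearization. It is cut off by the initial saturation scale, and its coefficient in the DPDFs grows like $Q_s^2(Y)/Q_0^2$. At large $|t|$, the MV tail is now determined for both partons, all $x$ and all $N_c$.

The hard factors are unchanged, so these results carry over directly to the 2+1 jets cross sections. With a minimum rapidity gap one integrates over $x>x_{\min}$, and the asymptotic tail is then given by Eq. (5.10) and not by its $x=0$ counterpart. The growth in Eq. (4.11) requires a sizeable rapidity interval. It should therefore matter more in ultra-peripheral collisions at the LHC than at the Electron-Ion Collider.

Our small-$|t|$ result holds at fixed coupling, at order $1/N_c^2$ and to logarithmic accuracy. For realistic nuclei $\mathcal L$ is moderate, and the remainder, which we have bounded but not computed, may be numerically important. We have not determined the effect of JIMWLK evolution on the large-$|t|$ tail. Like [7], we have left out geometrical fluctuations, Pomeron loops and DGLAP evolution. A natural next step is to test Eq. (4.4) with the Langevin method of [9].

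## Appendix A: The initial condition at small momentum transfer

At order $1/N_c^2$ the MV correlator for quark dipoles [3,7] can be written as

$$
\mathcal W_0=\frac{h^2}{4N_c^2}\int_0^1d\tau\,(1-\tau)\,e^{-(1-\tau)E_0-\tau E_1}, \tag{A1}
$$

with $2E_0=\Gamma(R)+\Gamma(\bar R)$ and $2E_1=\Gamma(B)+\Gamma(\boldsymbol B+\boldsymbol R-\bar{\boldsymbol R})$. Equations (2.4) and (2.6) imply

$$
h^2\le4\Gamma(R)\Gamma(\bar R),\qquad\partial_i\partial_j\Gamma(r)=Q_A^2\Big[\delta_{ij}K_0(mr)-\frac{r_ir_j}{r^2}\,mrK_1(mr)\Big]. \tag{A2}
$$

They also give $\Gamma\le Cu_0$ for $r\le1/Q_0$, and $cQ_0r\le\Gamma\le CQ_0^2r^2$ for $1/Q_0\le r\le1/m$. We first take $R,\bar R\le1/m$ and split the $\boldsymbol B$ integral at $B_*=4(R+\bar R+1/Q_0)$.

*The region $B<B_*$.* The parts $\tau<1/2$ and $\tau>1/2$ contribute to $N_c^2|\widetilde{\mathcal W}_0|$ at most

$$
C\,\Gamma(R)\Gamma(\bar R)\,B_*^2\,e^{-E_0/2}\qquad\text{and}\qquad C\,\frac{\Gamma(R)\Gamma(\bar R)}{(1+E_0)^2}\int_{B<B_*}d^2\boldsymbol B\,e^{-\Gamma(B)/4}, \tag{A3}
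$$

respectively. Both are bounded by $C\min[1,\Gamma(R)]\min[1,\Gamma(\bar R)]/Q_0^2$, which is within the error of Eq. (4.1).

*The region $B>B_*$.* Here $E_1-E_0\ge c\,\Gamma(B)$, and the $\tau$ integral equals

$$
\frac{e^{-E_0}}{\Gamma(B)}\left[1+O\Big(\frac{B_*}{B}\Big)+O\Big(\frac{1+E_0}{\Gamma(B)}\Big)\right]. \tag{A4}
$$

A Taylor expansion gives $h=R^i\bar R^j\partial_i\partial_j\Gamma(B)+O(Q_A^2R\bar RB_*/B)$. Moreover, $|h|\le CQ_0^2R\bar R$ and $|h|/\Gamma(B)\le CR\bar R/B^2$. All correction terms thus fall at least like $1/B^3$, and their integrals are $O(Q_0^2R^2\bar R^2e^{-E_0})$.

The leading term decays exponentially for $B>1/m$. For $B<1/m$ it is

$$
N_c^2\,\mathcal W_0\simeq\frac{Q_A^2\,e^{-E_0}}{4B^2}\Big[(\boldsymbol R\cdot\bar{\boldsymbol R})^2\ln\frac1{m^2B^2}+O(R^2\bar R^2)\Big]. \tag{A5}
$$

The Fourier integral is logarithmic up to $B^2\sim1/(\Delta^2+m^2)$. Using $Q_A^2L_0=Q_0^2$, it gives

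$$
\frac\pi4\,Q_0^2\,e^{-E_0}\Big[(\boldsymbol R\cdot\bar{\boldsymbol R})^2\,\mathcal L+O\big(R^2\bar R^2\ln Q_0B_*\big)\Big]. \tag{A6}
$$

Since $e^{-E_0}=\mathcal S_0(R)\mathcal S_0(\bar R)$ decays at least exponentially, all these errors are $O[u_0(R)u_0(\bar R)/Q_0^2]$.

Finally, $\chi=\frac14Q_A^2R^2K_0(mR)\,\mathcal S_0=\frac18Q_0^2R^2\mathcal S_0+O(u_0/L_0)$. Because $\mathcal L\le L_0/2$, Eq. (A6) is equivalent to Eq. (4.1).

If one of the sizes, say $R$, exceeds $1/m$, the second estimate in Eq. (A3) still covers $\tau>1/2$ and $B<1/m$. Everything else carries a factor $e^{-cQ_A^2/m^2}$, which multiplies $\int d^2\boldsymbol B\,h^2\le CQ_A^2\Gamma(\bar R)/m^4$. The main term of Eq. (4.1) is equally small, so that equation holds for all sizes.

## Appendix B: The coefficients of the tail

We split Eq. (5.3) at $k=\mu$, with $\ell\ll\mu\ll\Delta$. The neglected terms are of relative order $\ell/\mu$ and $\mu/\Delta$.

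### 1. The region $k<\mu$

Only $\Psi(\boldsymbol k)-\Psi(\boldsymbol k-\boldsymbol\ell)$ matters here. Set $\ell=1$, let $\phi$ be the angle between $\boldsymbol k$ and $\boldsymbol\ell$, and define

$$
D=(\boldsymbol k-\bar x\boldsymbol\ell)^2+x\bar x,\qquad w=2\boldsymbol k\cdot\boldsymbol\ell-1 .
$$

Direct algebra gives

$$
|\Psi(\boldsymbol k)-\Psi(\boldsymbol k-\boldsymbol\ell)|^2=\begin{cases}x\bar x\,\big[1/D-x\bar x\,w^2/D^2\big]&(q),\\[2pt] \bar x^2\,\big[4\sin^2\!\phi/D+x^2w^2/D^2\big]&(g).\end{cases} \tag{B1}
$$

With $L_s=\ln(\mu^2/x\bar x\ell^2)$, the required integrals are

$$
\int\frac{d^2\boldsymbol k}{\pi D}=L_s,\qquad\int\frac{d^2\boldsymbol k}{\pi}\frac{w^2}{D^2}=2L_s-2+\frac{(1-2x)^2}{x\bar x},\qquad\int\frac{d^2\boldsymbol k}{\pi}\frac{\cos2\phi}{D}=-1-\frac{\ln x}{\bar x}. \tag{B2}
$$

The first two follow by shifting $\boldsymbol k$. In the third we do the radial integral first. Its part even in $z=\sqrt{\bar x}\cos\phi$ is a constant plus

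$$
\frac{z\arcsin z}{\sqrt{1-z^2}}=\sum_{n\ge1}\frac{(2z)^{2n}}{2n\binom{2n}{n}},
$$

and the angular integral then gives $\sum_{n\ge1}\bar x^n/(n+1)$. We obtain

$$
\begin{aligned}
I_q^</\ell^2&=a_qL_s+x(6x\bar x-1),\\
I_g^</\ell^2&=a_gL_s+2\ln x+2\bar x(1-x^2)+x(1-2x)^2 .
\end{aligned} \tag{B3}
$$

The quark integral is the one familiar from the inclusive sea quark distribution, cf. [17].

### 2. The region $k>\mu$

The amplitude is now $\boldsymbol\ell\cdot[\nabla\Psi(\boldsymbol k)-\nabla\Psi(\boldsymbol k-\boldsymbol\Delta)]$, with the gradient taken at fixed $\mathcal M$. Averaging its square over the direction of $\boldsymbol\ell$ gives $\ell^2$ times the sum of the squared differences of the holomorphic and antiholomorphic derivatives.

Treating transverse vectors as complex numbers, we set $\zeta=1-\boldsymbol\Delta/\boldsymbol k$, so that $d^2\boldsymbol k/k^2=d^2\zeta/|1-\zeta|^2$. We also define $v=x/(x+\bar x|\zeta|^2)$ and $\bar v=1-v$.

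Up to phases common to both terms of the difference, the two derivatives at $\boldsymbol k-\boldsymbol\Delta$ are $k^{-1}\sqrt{\bar x/x}\,f_n(v)\,e^{in\arg\zeta}$, with $n=\nu\mp1$ and

$$
q:\quad f_0=v^2,\quad f_2=v\bar v;\qquad g:\quad f_1=(1+v)\sqrt{v\bar v},\quad f_3=\bar v\sqrt{v\bar v}. \tag{B4}
$$

Their values at $\boldsymbol k$ correspond to $\zeta=1$, that is, to $v=x$. The angular average of $e^{in\arg\zeta}/|1-\zeta|^2$ is $\varrho^n/|1-|\zeta|^2|$, where $\varrho=\min(|\zeta|,1/|\zeta|)$. Hence

$$
\frac{I_p^>}{\ell^2}=\int_{v_0}^1\frac{dv}{v\,|v-x|}\sum_{n=\nu\mp1}\Big[f_n^2(x)+f_n^2(v)-2f_n(x)f_n(v)\,\varrho^n\Big],\qquad v_0=\frac{x\mu^2}{\bar x\Delta^2}. \tag{B5}
$$

With $|\zeta|^2=x\bar v/(\bar xv)$, the integrand reduces to

$$
\begin{aligned}
q,\ v<x:&\quad a_q/v+x^2+\bar x^2+2\bar xv-2v^2,\\
q,\ v>x:&\quad(2x-a_q)/v+1-2x-2x^2-2\bar xv+2v^2,\\
g,\ v<x:&\quad a_g/v+2\big[1/x-\bar x^2-\bar xv+v^2\big],\\
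g,\ v>x:&\quad2\big[x/v^2+\bar x(1-x^2)/v+x^2+2x-1+\bar xv-v^2\big].
\end{aligned} \tag{B6}
$$

Defining $L_h=\ln(x\bar x\Delta^2/\mu^2)$, the integration gives

$$
\begin{aligned}
I_q^>/\ell^2&=a_qL_h-2x\ln x+\tfrac23-x+\tfrac23x^3,\\
I_g^>/\ell^2&=a_gL_h-4\bar x\ln x+\tfrac73+x-\tfrac23x^3 .
\end{aligned} \tag{B7}
$$

Since $L_s+L_h=\ln(\Delta^2/\ell^2)$, the scale $\mu$ cancels in the sum of Eqs. (B3) and (B7), which yields Eq. (5.4).
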